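\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\pv}{p\text{-var}}
\begin{document}

\title{Smooth densities for equations driven by\\ Markovian rough paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a smooth version of H\"ormander's theorem for differential equations driven by Markovian rough paths whose coefficients are only measurable. If the driver is Markov on the step-$N$ free nilpotent group, the solution has a $C^\infty$ density, with Gaussian-type bounds on all derivatives, provided that the Lie brackets which have length greater than $N$ or involve the drift span the tangent space at the initial point. This condition holds generically, and it is necessary for such bounds. The proof uses neither Malliavin calculus nor a Dirichlet form. It also applies to non-divergence form diffusions, whose laws can be singular, and to Brownian motion on the Sierpinski gasket.
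\end{abstract}

\section{Introduction}

The theory of rough paths \cite{Lyons} solves the equation
\begin{equation}\label{rde}
dY_t=V_0(Y_t)\,dt+\sum_{i=1}^dV_i(Y_t)\,d\X^i_t,\qquad Y_0=y_0\in\R^m,
\end{equation}
for many random signals which are not semimartingales. One then wants to know whether H\"ormander's theorem survives, that is, whether a condition on the Lie brackets of the $V_i$ forces $Y_t$ to have a smooth density. For Gaussian signals it does. Existence of the density was proved in \cite{CF}, and smoothness in \cite{HP} and \cite{CHLT}, using Malliavin calculus and the Jacobian estimates of \cite{CLL}.

A second large class of signals consists of the Markovian rough paths of Friz and Victoir \cite{FV08}. These are the diffusions on the step-$N$ free nilpotent group with generator $\sum B_i(a^{ij}B_j\,\cdot)$, where the $B_i$ are the horizontal vector fields and the matrix $a$ is bounded, uniformly elliptic and measurable. Cass and Ogrodnik \cite{CO} proved the tail estimates which give moments of the Jacobian in this setting, and proposed the development of a H\"ormander theory. They pointed to two difficulties: there is no Malliavin calculus, and the driver need not have a smooth density itself. They therefore asked whether the It\^o map at least preserves whatever regularity the driver has.

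Two results have been obtained since. Chevyrev and Ogrodnik \cite{ChO} proved that a density exists when $V_0=0$, under a hypothesis which amounts to H\"ormander's condition together with constancy of the rank of the brackets of length greater than $N$. Their method gives no regularity. Yang \cite{Yang} obtained smooth densities for a class of drivers with smooth coefficients, where Malliavin calculus is available. In a related direction, Krylov \cite{Kr13} proved hypoellipticity for operators whose coefficients are measurable in time but smooth in space.

We show that the It\^o map typically creates smoothness, however irregular $a$ is. Call an iterated bracket of $V_0,\dots,V_d$ of length at least two \emph{hidden} if its length exceeds $N$ or if it involves $V_0$. The corresponding iterated integrals are those which the state of the driver does not record. Our main result, Theorem \ref{main}, says that if the hidden brackets span $\R^m$ at the single point $y_0$, then $Y_t$ has a smooth density $\rho_t$, and
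\begin{equation}\label{intro}
|\partial^\alpha\rho_t(y)|\le C_\alpha\,t^{-\kappa(m+|\alpha|)}\exp\left(-c\,\frac{|y-y_0|^2}{t}\right),\qquad 0<t\le T.
\end{equation}
Here $\kappa$ is the largest weight of a bracket needed to span, and the constants depend on $a$ only through its ellipticity bounds. The bracket condition holds for generic vector fields. If $V_0=0$ and $V_1,\dots,V_d$ generate a Lie algebra equal to its own commutator, for instance a semisimple one, it is the same as H\"ormander's condition.

The condition cannot be weakened (Theorem \ref{converse}). When it fails, no bound of the form (\ref{intro}) holds uniformly in $a$, whatever the power of $t$. If moreover the vector fields are analytic, a bounded change of the reference measure produces a solution with no continuous density at all. We do not study how many derivatives survive in this exceptional case when $a$ has some finite smoothness.

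The proof rests on two principles.
\begin{enumerate}
\item \emph{Conditional independence can replace differentiation.} We fix the endpoints of many short pieces of the path and resample the bridges between them. The coefficients never have to be differentiated, because the state at the end of each piece does not move. The hidden iterated integrals do move, and a Doeblin condition gives a lower bound on how much. This shows that, given the endpoint of the driver, the hidden part of its truncated log-signature has a Schwartz density (Theorem \ref{bridge}).
\item \emph{High frequencies need only short times.} To estimate $\E e^{i\xi\cdot Y_t}$ it is enough to use the randomness in an interval whose length is a small negative power of $|\xi|$. On such an interval the solution is a polynomial in the signature, up to an error smaller than any prescribed power of $1/|\xi|$.
\end{enumerate}
Several of the ingredients come from elsewhere. Conditioning on separated blocks in order to factorise a characteristic function goes back at least to G\"otze and Hipp \cite{GH}; see \cite{DH} for block arguments on nilpotent groups. Lemma \ref{hoeffding} is a version of a device used by Berkowitz \cite{Be}. Lemma \ref{norris} follows the deterministic Norris lemma of Hairer and Pillai \cite{HP}. Short-time expansions in iterated integrals are central to \cite{KS}, and the choice of a time interval depending on the frequency is as in \cite{FP}.

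Since so little is required of the driver, the theorem reaches well beyond Dirichlet forms. It applies to the diffusions generated by $\sum a^{ij}(t,x)\partial_i\partial_j$, whose law at a fixed time can be singular even for $d=1$ and continuous $a$ \cite{FK}. For every such one-dimensional $X$, the solution of $dY=\sin(Y)\,dt+dX$ has a smooth density at all positive times. It also applies to Brownian motion on the Sierpinski gasket, which lives on a Lebesgue null set. In particular, the stochastic area of this process has a Schwartz density.

Section \ref{sec:rp} collects notation and deterministic estimates. Section \ref{sec:markov} defines our class of drivers and verifies the examples. The result on bridges is proved in Section \ref{sec:bridge}, the main theorem in Section \ref{sec:main}, and its converse in Section \ref{sec:converse}.

\section{Rough paths}\label{sec:rp}

Our reference for this section is \cite{FV10}. Fix integers $d,N\ge1$ and an index $H\in(0,1/2]$; for the diffusions of \cite{FV08}, $H=1/2$. Put $N'=\max(N,\lfloor1/H\rfloor)$, choose $p\in(1/H,\lfloor1/H\rfloor+1)$, and set $\gamma=1/p$. Then $\gamma<H<2\gamma<1$.

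Let $\fg^N$ be the free step-$N$ nilpotent Lie algebra on $e_1,\dots,e_d$. It is a group under the Campbell--Baker--Hausdorff product $*$, and the inverse of $x$ is $-x$. We write $\delta_r$ for its dilations, $\|\cdot\|_{CC}$ for the Carnot--Carath\'eodory norm, $B(z,r)$ for the closed balls of the associated left-invariant metric, and $\pi_N:\fg^{N'}\to\fg^N$ for the projection. The Lipschitz curves in $\fg^N$ are the horizontal lifts of Lipschitz paths in $\R^d$.

We add a letter $0$ for time. A word $I=(i_1,\dots,i_k)\in\{0,\dots,d\}^k$ containing $j$ zeros has length $|I|=k$ and weight $\|I\|=j+H(k-j)$. Put
\[
e_I=e_{i_1}\otimes\dots\otimes e_{i_k},\qquad e_{[I]}=[e_{i_1},[\dots,[e_{i_{k-1}},e_{i_k}]\dots]].
\]
The vector fields $V_0,\dots,V_d$ on $\R^m$ are always bounded, with bounded derivatives of all orders. The map $e_i\mapsto V_i$ extends to a homomorphism $x\mapsto V_x$ from the tensor algebra to differential operators. We write $V_I$ and $V_{[I]}$ for the images of $e_I$ and $e_{[I]}$.

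\begin{definition}
A word $I$ is hidden if $|I|\ge2$ and either $|I|>N$ or $I$ contains the letter $0$.
\end{definition}

For $K>N'$ let $(\fn,*)$ be the free step-$K$ nilpotent Lie algebra on $e_0,\dots,e_d$, with a Euclidean norm and with the automorphisms $D_he_{[I]}=h^{\|I\|}e_{[I]}$. The hidden brackets span an ideal $\ii$. As vector spaces $\fn=\R e_0\oplus\fg^N\oplus\ii$, and the quotient $\fn/\ii$ is the direct product $\R\times\fg^N$. Define
\[
\fu_1=\operatorname{span}\{e_{[I]}:I\in\{1,\dots,d\}^{N+1}\},\qquad
\fu_2=\operatorname{span}\{[e_0,e_i]:1\le i\le d\},
\]
and $\fu=\fu_1\oplus\fu_2$. The space $\fu_l$ is homogeneous of weight $\kappa_l$, where $\kappa_1=(N+1)H$ and $\kappa_2=1+H$. Let $\ii_l$ be the ideal generated by $\fu_l$. Hidden brackets without a zero lie in $\ii_1$. The others lie in $\ii_2$, because $e_0$ is central modulo $\ii_2$. Hence
\begin{equation}\label{split}
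\ii=\ii_1+\ii_2=\fu\oplus[\fn,\ii].
\end{equation}

Let $\X$ be a $\gamma$-H\"older path in $\fg^{N'}$ with first level $X$, and let $\hat\X$ be the rough path over $(t,X_t)$ obtained by Young pairing. We write $S_{s,t}=\sum S^I_{s,t}e_I$ for the signature of $\hat\X$ truncated at level $K$, and
\[
L_{s,t}=\log S_{s,t}=\bar L_{s,t}+U_{s,t},\qquad \bar L_{s,t}=(t-s)e_0+\pi_N\X_{s,t},\qquad U_{s,t}\in\ii .
\]
The component of $U_{s,t}$ in $\fu$ under (\ref{split}) is denoted by $W_{s,t}$. Finally, $\Phi_{s,t}$ is the flow of diffeomorphisms of (\ref{rde}). The following estimates are in \cite[Chapters 9--11]{FV10}.

\begin{proposition}\label{det}
The following hold with constants independent of $\X$, $s$, $t$ and $y$.
\begin{enumerate}
\item[(a)] We have $\|\hat\X\|_{\pv;[s,t]}\le C(\|\X\|_{\pv;[s,t]}+t-s)$. If $I$ has $j$ zeros, then
\[
|S^I_{s,t}|\le C(t-s)^j\left(\|\X\|_{\gamma\text{-H\"ol};[s,t]}(t-s)^\gamma\right)^{|I|-j}.
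\]
\item[(b)] If $g$ has bounded derivatives of every positive order and $\lfloor p\rfloor\le n\le K$, then
\[
\Big|g(\Phi_{s,t}(y))-\sum_{|I|\le n}S^I_{s,t}V_Ig(y)\Big|\le C\|\hat\X\|_{\pv;[s,t]}^{n+1}.
\]
\item[(c)] If $\|\hat\X\|_{\pv;[s,t]}\le1$, then $|\Phi_{s,t}(y)-y|\le C\|\hat\X\|_{\pv;[s,t]}$ and $|\nabla^j\Phi_{s,t}^{\pm1}(y)|\le C_j$ for $j\ge1$.
\end{enumerate}
\end{proposition}

We also use the interpolation inequality
\begin{equation}\label{interp}
|\partial^\alpha g(x)|^2\le C\,\|g\|_{C^{2|\alpha|+n}}\int_{|x'-x|\le1}|g(x')|\,dx',\qquad g\in C_b^\infty(\R^n).
\end{equation}
It follows by comparing $g$ with its Taylor polynomial on a ball of radius $r\le1$ and optimising over $r$.

\section{Markovian rough paths}\label{sec:markov}

Let $E\subset\fg^N$ be closed. For $s\ge0$ and $z\in E$ let $\PP^{s,z}$ be a law, Borel in $z$, on continuous paths $(\X_{s,t})_{t\ge s}$ in $\fg^{N'}$ starting from $0$. We assume that the \emph{state} $Z_t=z*\pi_N\X_{s,t}$ stays in $E$. The natural filtration is denoted by $(\mathcal F_t)$.

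\begin{definition}\label{adm}
The family $(\PP^{s,z})$ is an admissible driver with parameters $(N,H)$ if there are constants $c_0>0$ and $C_q<\infty$ such that the following hold for all $s<t$ and $z\in E$.
\begin{enumerate}
\item[(A1)] Under $\PP^{s,z}$, the conditional law of $(\X_{t,u})_{u\ge t}$ given $\mathcal F_t$ is $\PP^{t,Z_t}$.
\item[(A2)] $\E^{s,z}\|\X_{s,t}\|_{CC}^q\le C_q(t-s)^{qH}$ for every $q\ge1$.
\item[(A3)] With $r=(t-s)^H$, there is a probability measure $\nu$ on $E\cap B(z,r)$ such that $\PP^{s,z'}(Z_t\in\cdot)\ge c_0\nu$ for all $z'\in E\cap B(z,2r)$.
\item[(A4)] Let $r>0$. For each unit $v\in\R^d$, some curve in $E$ starting at $z$, of length at most $r$, has a first-level increment $x$ with $|v\cdot x|\ge c_0r$. For each unit $\zeta\in\fu_1^*$, some closed curve in $E$ based at $z$, of length at most $r$, has a step-$(N+1)$ log-signature $w\in\fu_1$ with $|\zeta(w)|\ge c_0r^{N+1}$.
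\end{enumerate}
\end{definition}

The measure $\nu$ in (A3) may be singular. Condition (A4) concerns only the set $E$. It holds for $E=\fg^N$, by Chow's theorem in $\fg^{N+1}$ and dilation.

We call $d,N,H,c_0$ and $(C_q)$ the \emph{structural constants}. All constants below depend on the driver and its starting point only through these. We write $A=\OO(b)$ if for every $q<\infty$ there is such a constant with $\|A\|_{L^q}\le Cb$, and we abbreviate $\PP^{0,z}$ to $\PP$.

The rescaled process $t\mapsto\delta_{h^{-H}}\X_{s,s+ht}$ is admissible on $\delta_{h^{-H}}E$, with the same structural constants. Its log-signature on $[0,1]$ is $D_h^{-1}L_{s,s+h}$. Kolmogorov's criterion and this scaling give
\begin{equation}\label{kolm}
\|\X\|_{\gamma\text{-H\"ol};[0,1]}=\OO(1),\qquad \|\hat\X\|_{\pv;[s,s+h]}=\OO(h^H)\quad(h\le1).
\end{equation}

For $\Lambda\ge1$ let $\Xi(\Lambda)$ be the class of measurable symmetric matrix functions on $\fg^N$ with eigenvalues in $[\Lambda^{-1},\Lambda]$. Let $B_i$ be the left-invariant vector field determined by $e_i$, and write $Bf=(B_1f,\dots,B_df)$.

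\begin{proposition}\label{examples}
The following drivers are admissible. In (a) and (b) the structural constants depend only on $d$, $N$ and $\Lambda$.
\begin{enumerate}
\item[(a)] ($N\ge1$, $H=1/2$.) The diffusion on $\fg^{N'}$ associated with the form $\int Bf\cdot aBg\,dx$ on $L^2(\mu(x)\,dx)$. Here $a\in\Xi(\Lambda)$ and the measurable weight $\mu:\fg^N\to[\Lambda^{-1},\Lambda]$ are regarded as functions on $\fg^{N'}$.
\item[(b)] ($N=1$, $H=1/2$.) The Stratonovich lift of a strong Markov diffusion on $\R^d$ with generator $\sum a^{ij}(t,x)\partial_i\partial_j$, where $a$ is Borel with eigenvalues in $[\Lambda^{-1},\Lambda]$.
\item[(c)] ($N=1$, $H=\log2/\log5$.) Brownian motion on the unbounded Sierpinski gasket $E\subset\R^2$, with the area given by the limit of its dyadic polygons.
\end{enumerate}
\end{proposition}

For $N\ge2$ and $\mu=1$, case (a) is the class studied in \cite{FV08} and \cite{CO}. For $N=1$ it is the natural lift of a divergence form diffusion on $\R^d$. An area process on the gasket was first constructed in \cite{HL}.

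\medskip
\begin{proof}
(a) The transition density $k_t$ with respect to $\mu(x)\,dx$ is continuous and symmetric. It satisfies two-sided Gaussian bounds in the Carnot--Carath\'eodory metric, with constants depending only on $d,N,\Lambda$; see \cite{Sturm} and \cite{FV08}. The upper bound gives (A2). The lower bound gives (A3), with $\nu$ uniform on the ball. When $N=1$, (A1) holds because the form is invariant under central translations.

(b) The Burkholder--Davis--Gundy inequality gives (A2). Put $h=t-s$. By Chebyshev's inequality there is $\epsilon=\epsilon(d,\Lambda)\in(0,1/2)$ with $\PP^{t-\epsilon h,z}(|Z_t-z|\le\sqrt h)\ge1/2$. The Krylov--Safonov Harnack inequality (\cite{KrS}; see \cite{Kr21} for Markov processes with Borel coefficients) gives
\[
\PP^{s,z'}(Z_t\in\cdot)\ge c\,\PP^{t-\epsilon h,z}(Z_t\in\cdot)\qquad\text{for }|z-z'|\le2\sqrt h .
\]
Take $\nu$ to be the law on the right, conditioned on $B(z,\sqrt h)$.

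(c) Let $\mu$ be Hausdorff measure on $E$, so that $\mu(B(z,r))\asymp r^{d_f}$ with $d_f=\log3/\log2$. By \cite{BP} the transition density $k_t(x,y)$ is symmetric, and is bounded above and below by expressions of the form $Ct^{-Hd_f}\exp(-c(|x-y|/t^H)^{1/(1-H)})$. This gives (A3), and (A2) at the first level. For every $n\in\mathbb Z$, each point of $E$ is joined by a path of length at most $C2^n$ to a triangle of side $2^n$ whose boundary lies in $E$. This gives (A4).

For the area we use the forward--backward argument of \cite{BHL}, made uniform in the starting point. If $\Psi\ge0$ is a functional of paths on $[0,h]$, reversibility and Cauchy--Schwarz give
\begin{align}
\E^x\Psi(Z_{2h-\cdot})&=\int\E^y[k_h(x,Z_h)\Psi]\,\mu(dy)\nonumber\\
&\le\sup_y(\E^y\Psi^2)^{1/2}\int\big(\|k_h\|_\infty k_{2h}(x,y)\big)^{1/2}\mu(dy)\le C\sup_y(\E^y\Psi^2)^{1/2}.\label{rev}
\end{align}
Refining the polygon on $[h,2h]$ from mesh $2\epsilon$ to mesh $\epsilon$ changes its area by $-\frac12\sum_rD_r^-\wedge D_r^+$. The sum is over the new vertex times $r$, and $D^\pm_r=Z_{r\pm\epsilon}-Z_r$. With $b(x)=\E^x[Z_\epsilon-x]$,
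\[
D_r^-\wedge D_r^+=D_r^-\wedge(D_r^+-b(Z_r))+(D_r^--b(Z_r))\wedge b(Z_r).
\]
The first terms are martingale differences. The sum of the second terms is a martingale functional evaluated on the reversed path. By Burkholder's inequality and (\ref{rev}), the change of area is $\OO((h/\epsilon)^{1/2}\epsilon^{2H})$. As $H>1/4$, the areas converge almost surely to a limit which is $\OO(h^{2H})$.

Any interval $(s,t)$ can be decomposed into dyadic intervals, boundedly many of each length, whose distances from $s$ are at least their lengths. Subadditivity of $\|\cdot\|_{CC}$ therefore gives (A2), first between dyadic times and then, by Kolmogorov's criterion, for the continuous extension. Each $\X_{t,u}$ is a functional of the path on $[t,u]$, so (A1) holds.
\end{proof}

We will need moments of the flow for every admissible driver. The proof adapts the Laplace transform argument of \cite{CO} to the greedy partition of \cite{CLL}.

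\begin{lemma}\label{flow}
For $0\le s\le t\le1$ and $j\ge1$ we have $\|\nabla^j\Phi_{s,t}^{\pm1}\|_\infty=\OO(1)$ under $\PP^{s,z}$. Moreover
\[
\PP(|Y_t-y_0|\ge R)\le C\exp\big(-c(R/t^H)^{1/(1-H)}\big).
\]
\end{lemma}

\begin{proof}
We may take $s=0$. For $r\le1$ put $\sigma_0=0$, and let $\sigma_{n+1}$ be the first time at which $\|\hat\X\|_{\pv;[\sigma_n,\cdot]}$ reaches $r$. By (A1), the second bound in (\ref{kolm}) holds conditionally at discrete stopping times. By Fatou's lemma it holds conditionally at all stopping times. Thus $\PP(\sigma_{n+1}-\sigma_n\le h\,|\,\mathcal F_{\sigma_n})\le Ch^H/r$ for $h\le1$. For each $A>0$ we can therefore choose $C_A$ so that the conditional expectation of $\exp(-C_Ar^{-1/H}(\sigma_{n+1}-\sigma_n))$ is at most $e^{-A}$. Hence
\[
\PP(\sigma_n\le t)\le\exp(C_Atr^{-1/H}-An).
\]
For $r=1$ this shows that the number $n$ of intervals needed to cover $[0,1]$ has exponential moments of all orders. Proposition \ref{det}(c) and the chain rule bound the $j$th derivatives by $C_j^{\,n}$, which proves the first claim.

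Next, $|Y_t-y_0|\ge R$ forces $\sigma_n\le t$ for some $n\ge R/(Cr)-1$. Take $A=1$ and $r=(2CC_At/R)^{H/(1-H)}$ to obtain the second claim. If this $r$ exceeds $1$, then $R/t^H$ is bounded and there is nothing to prove.
\end{proof}

\section{A smoothness result for bridges}\label{sec:bridge}

In this section we study the law of $U_{0,1}$ given $Z_1$. The simplest case shows the mechanism.

\begin{example}[Brownian motion]
Let $A$ be the L\'evy area of a planar Brownian motion on $[0,1]$, and condition on its positions at the times $j/n$. Then $A$ is the area of a known polygon plus $n^{-1}(A_1+\dots+A_n)$, where the $A_j$ are the areas of independent standard bridges. If $n$ is comparable to $|\xi|$, each bridge contributes a factor of modulus at most $1-c$ to the conditional expectation of $e^{i\xi A}$. The characteristic function therefore decays exponentially.
\end{example}

For a general driver we must prove that the bridges are non-degenerate. At higher levels of the signature we must also show that many bridges have a visible effect on the phase, and we must control their interactions. We treat these three points in turn.

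\subsection{Non-degeneracy at one scale}

\begin{lemma}\label{nd}
There is $c_1>0$, depending only on the structural constants, such that:
\begin{enumerate}
\item[(a)] $\PP(|v\cdot X_{0,1}|\ge c_1)\ge c_1$ for every unit $v\in\R^d$;
\item[(b)] with probability at least $c_1$, the conditional law of $W_{0,1}$ given $Z_1$ satisfies
\begin{equation}\label{good}
1-\big|\E[e^{i\ell(W_{0,1})}\,|\,Z_1]\big|^2\ge c_1|\ell|^2\quad\text{for all }\ell\in\fu^*\text{ with }|\ell|\le c_1.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By scaling, we may replace $[0,1]$ by $[0,n]$, where $n$ is a large integer depending only on the structural constants.

\emph{Following a curve.} Fix a choice of the measures in (A3). Let $\omega:[0,n]\to E$ be $1$-Lipschitz with $\omega(0)=z$, and let $\nu_k$ be the measure for the interval $[k-1,k]$ and the point $\omega(k)$. For $z'\in B(\omega(k),2)$ let $\phi_k(z',\cdot)\le c_0^{-1}$ be a jointly measurable density of $\nu_k$ with respect to $\PP^{k-1,z'}(Z_k\in\cdot)$. For other $z'$ put $\phi_k=0$. Define
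\[
\mathbb Q_\omega=\prod_{k=1}^n\phi_k(Z_{k-1},Z_k)\,\PP .
\]
Since $B(\omega(k-1),1)\subset B(\omega(k),2)$, this is a probability measure under which $Z_k$ has law $\nu_k$. Also $\PP\ge c_0^n\mathbb Q_\omega$. Under $\mathbb Q_\omega$ the conditional law of the $k$th step, given the past, is at most $c_0^{-1}$ times its conditional law under $\PP$. The moments of $L_{k-1,k}$ under $\mathbb Q_\omega$ are thus bounded independently of $k$, $n$ and $\omega$.

If $\omega$ is the first curve in (A4) with $r=n\ge2/c_0$, then $|v\cdot X_{0,n}|\ge1$ holds $\mathbb Q_\omega$-almost surely. This proves (a).

\emph{The effect of a loop.} Suppose that $\omega(n)=z$. We compute in $\fn/[\fn,\ii]=\R e_0\oplus\fg^N\oplus\fu$, in which $\fu$ is central. Let $\Gamma_k$ be the log-signature of $(t,\omega(t))$ on $[k-1,k]$. Then $\Gamma_1*\dots*\Gamma_n=ne_0+w(\omega)$ for some $w(\omega)\in\fu$. Let $b_k$ be the product $(-\omega(k))*Z_k$ taken in $\fg^N$, so that $b_0=0$ and the $b_k$ are bounded under $\mathbb Q_\omega$. The element
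\[
r_k=(-\Gamma_k)*b_{k-1}*L_{k-1,k}*(-b_k)
\]
projects to zero in $\R\times\fg^N$, so it lies in $\fu$. Its first moment is bounded. Multiplying the steps together gives
\[
L_{0,n}=(ne_0)*b_n+w(\omega)+\sum_kr_k .
\]
The $\fu$-component of $(ne_0)*b_n$ is $\frac n2[e_0,b_n]$. Therefore
\begin{equation}\label{follow}
\E_{\mathbb Q_\omega}|W_{0,n}-w(\omega)|\le Cn .
\end{equation}

\emph{A family of loops.} If $x(t)$ is the first-level increment of a loop $\omega$ over $[0,t]$, the $\fu_2$-component of $w(\omega)$ is $-[e_0,\int_0^nx(t)\,dt]$. Its size is at most $Cn^2$, and that of the $\fu_1$-component is at most $Cn^{N+1}$. Fix sufficiently fine finite nets, independent of $n$, in the unit spheres of $\fu_1^*$ and $\R^d$. Let $\mathcal C$ consist of the following loops:
\begin{itemize}
\item the constant loop;
\item for each $\zeta$ in the first net, the closed curve of (A4) with $r=n$;
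\item for each $v$ in the second net, two loops which traverse the curve of (A4) with $r=n/3$ in time $n/3$ and retrace it in time $n/3$. One spends the remaining time at the far end of the curve, and the other at $z$.
\end{itemize}
The last two loops have no $\fu_1$-component, and their $\fu_2$-components differ by $\frac n3[e_0,x]$ with $|v\cdot x|\ge c_0n/3$. For every $\ell=(\ell^1,\ell^2)\in\fu^*$ it follows that
\begin{equation}\label{osc}
\max_{\omega,\omega'\in\mathcal C}\ell(w(\omega)-w(\omega'))\ge\max\big(cn^2|\ell^2|,\ cn^{N+1}|\ell^1|-Cn^2|\ell^2|\big)\ge c'n^2|\ell| .
\end{equation}

\emph{Conditioning on the endpoint.} Under all the $\mathbb Q_\omega$ with $\omega\in\mathcal C$, the endpoint $Z_n$ has the same law $\nu$. Let $\phi$ be the density of $\nu$ with respect to the $\PP$-law of $Z_n$; then $\nu(\phi<1/4)\le1/4$. The cardinality of $\mathcal C$ is bounded independently of $n$. By (\ref{follow}) and Markov's inequality, there are a constant $C'$ independent of $n$ and a set $A$ with $\nu(A)\ge1/2$ such that, for $z'\in A$,
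\[
\phi(z')\ge\tfrac14,\qquad \mathbb Q_\omega\big(|W_{0,n}-w(\omega)|\le C'n\,\big|\,Z_n=z'\big)\ge\tfrac12\quad\text{for all }\omega\in\mathcal C.
\]
Hence $\PP(Z_n\in A)\ge c_0^n/2$, and on $A$ the same conditional probabilities under $\PP$ are at least $c_0^n/8$.

Now fix $n\ge4C'/c'$. Let $W,W'$ be independent samples from the law of $W_{0,n}$ given $Z_n=z'\in A$. By (\ref{osc}), for every $\ell$ the event
\[
\tfrac12c'n^2|\ell|\le|\ell(W-W')|\le Cn^{N+1}|\ell|
\]
has probability at least $(c_0^n/8)^2$. Since $1-|\E e^{i\ell(W)}|^2=\E[1-\cos\ell(W-W')]$, part (b) follows.
\end{proof}

\subsection{A Norris lemma for the signature}

\begin{lemma}\label{norris}
There is a random variable $R=\OO(1)$ such that every linear form $\ell$ on the tensor algebra truncated at level $K$ satisfies $|\ell|\le R\sup_{s\le1}|\ell(S_{0,s})|$.
\end{lemma}

\begin{proof}
Write $A\lesssim A'$ if $A\le RA'$ for a random variable $R=\OO(1)$ which does not depend on $\ell$ or on the parameters $v,s,\epsilon$ below. Fix $\theta\in(H,2\gamma)$. We first show that
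\begin{equation}\label{rough}
\epsilon^\theta|v|\lesssim\sup_{t\in[s,s+\epsilon]}|v\cdot X_{s,t}|\qquad\text{for }v\in\R^d,\ [s,s+\epsilon]\subset[0,1].
\end{equation}
Choose $\beta>0$ with $(1+\beta)H<\theta$. Cut a dyadic interval of length $\epsilon$ into $n=\lceil\epsilon^{-\beta}\rceil$ equal pieces. For a unit vector $v$, Lemma \ref{nd}(a) shows that all $n$ increments of $v\cdot X$ have modulus less than $c_1(\epsilon/n)^H$ with probability at most $(1-c_1)^n$. Take a union bound over the dyadic intervals of length $\epsilon$ and over an $\epsilon^2$-net of unit vectors, and discard the event $\sup_{t\le1}|X_{0,t}|>1/\epsilon$. For small $\epsilon$, outside an event of probability $O(\epsilon^k)$ for every $k$, the oscillation of $v\cdot X$ on each such interval is at least $c_1(\epsilon/n)^H-2\epsilon\ge\epsilon^\theta$ for all unit $v$. This therefore holds at all dyadic scales below a random $\epsilon_*$ with $1/\epsilon_*=\OO(1)$, and (\ref{rough}) follows.

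Let $|\ell|=1$ and $f_I(s)=\ell(S_{0,s}\otimes e_I)$. The supremum norms $\|f_I\|$ and the $\gamma$-H\"older norms of these functions are $\lesssim1$. Chen's identity reads
\[
f_I(t)=\sum_JS^J_{s,t}f_{JI}(s).
\]
The terms other than those with $J=\emptyset,(1),\dots,(d)$ are $\lesssim(t-s)^{2\gamma}$. Applying (\ref{rough}) with $v=(f_{iI}(s))_{1\le i\le d}$, and using H\"older continuity for $s>1-\epsilon$, we get
\[
\|f_{iI}\|\lesssim\epsilon^{-\theta}\|f_I\|+\epsilon^{2\gamma-\theta}\qquad(1\le i\le d,\ 0<\epsilon\le1).
\]
Optimising gives $\|f_{iI}\|\lesssim\|f_I\|^c$ for some $c>0$. Iterating, and decreasing $c$, we obtain $\|f_{JI}\|\lesssim\|f_I\|^c$ for every word $J$ without zeros. Words $J\ne(0)$ which contain a zero contribute $\lesssim(t-s)^{1+\gamma}$, by Proposition \ref{det}(a). Chen's identity with $t=s+\epsilon$ now gives
\[
\|f_{0I}\|\lesssim\epsilon^{-1}\|f_I\|^c+\epsilon^\gamma .
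\]
Optimise again and use induction on $|I|$. For some $c>0$ we find $|\ell(e_I)|=|f_I(0)|\lesssim\|f_\emptyset\|^c$ for all $|I|\le K$. Thus $1\lesssim\|f_\emptyset\|$.
\end{proof}

\subsection{Decay of the conditional characteristic function}

The next lemma controls the interactions between bridges.

\begin{lemma}\label{hoeffding}
Let $u_1,\dots,u_n$ be independent random vectors with all moments finite, and let $R$ be a real polynomial of degree at most $K$ in them. Let $F=\prod_jF_j(u_j)$ with $|F_j|=1$, and put $\Sigma=\sum_j(1-|\E F_j|^2)$. Then for every $k\ge1$,
\[
|\E[Fe^{iR}]|\le2^{kK/2}e^{-\Sigma/4}+\|R^k\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection in $L^2$ onto the span of the functions of at most $kK$ of the $u_j$. The Taylor polynomial $T=\sum_{r<k}(iR)^r/r!$ lies in this span, and $|e^{iR}-T|\le|R|^k$. Hence
\[
|\E[Fe^{iR}]|=\big|\E[(\Pi F)e^{iR}]+\E[(F-\Pi F)(e^{iR}-T)]\big|\le\|\Pi F\|_{L^2}+\|R^k\|_{L^2}.
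\]
Put $\theta_j=1-|\E F_j|^2$. Expanding $F=\prod_j(\E F_j+(F_j-\E F_j))$ into orthogonal terms gives
\[
\|\Pi F\|^2_{L^2}=\sum_{|J|\le kK}\ \prod_{j\in J}\theta_j\prod_{j\notin J}(1-\theta_j)\le2^{kK}\prod_j\Big(1-\frac{\theta_j}2\Big)\le2^{kK}e^{-\Sigma/2},
\]
as required.
\end{proof}

\begin{theorem}\label{bridge}
For every admissible driver and every $K>N'$, the conditional law of $U_{0,1}$ given $Z_1$ almost surely has a Schwartz density $g_{Z_1}$ on $\ii$. For all $q$ and $\alpha$,
\begin{equation}\label{schwartz}
\E\int_{\ii}(1+|\bar L_{0,1}|+|u|)^q\,|\partial^\alpha g_{Z_1}(u)|\,du\le C,
\end{equation}
where $C$ depends only on $q$, $\alpha$, $K$ and the structural constants.
\end{theorem}

\begin{proof}
It suffices to prove that, for every $k$,
\begin{equation}\label{decay}
\E\big|\E[e^{i\xi(U_{0,1})}\,|\,Z_1]\big|\le C(1+|\xi|)^{-k},\qquad\xi\in\ii^* .
\end{equation}
Indeed, Fourier inversion then gives a density with $\E\|g_{Z_1}\|_{C^k}\le C$ for each $k$. The estimate (\ref{schwartz}) follows from (\ref{interp}), the moments of $L_{0,1}$ and Cauchy--Schwarz.

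\emph{Step 1: the scale.} Let $|\xi|$ be large, and extend $\xi$ by zero on $\R e_0\oplus\fg^N$, so that $\xi(U_{0,1})=\xi(L_{0,1})$. Let $\lambda_l$ be the norm of $\xi$ on $\ii_l$. Put $\beta=H/(2K)$ and $\epsilon=\beta\gamma/10$, and define $h$ by
\begin{equation}\label{scale}
\max_{l=1,2}\lambda_lh^{\kappa_l}=h^\epsilon .
\end{equation}
Then $h\le C|\xi|^{-c}$, so it is enough to bound the left side of (\ref{decay}) by every power of $h$. We call an event \emph{overwhelming} if its complement has probability $O(h^k)$ for every $k$. If $A=\OO(1)$ and $c>0$, the event $|A|\le h^{-c}$ is overwhelming.

\emph{Step 2: the bridges.} Let $n=\lfloor h^{-\beta}\rfloor$ and $s_j=j/n$. For $0\le j<n$ we call $[s_j,s_j+h]$ the $j$th block, and put
\[
u_j=L_{s_j,s_j+h}*(-\bar L_{s_j,s_j+h})\in\ii,\qquad w_j=D_h^{-1}W_{s_j,s_j+h}=w_j^1+w_j^2\in\fu_1\oplus\fu_2 .
\]
The $\fu$-component of $u_j$ is $D_hw_j$, since $\ii$ is central modulo $[\fn,\ii]$. Separate the brackets without a zero from the others. By scaling,
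\begin{equation}\label{uj}
u_j=u_j^1+u_j^2,\qquad u_j^l\in\ii_l,\qquad u_j^l=h^{\kappa_l}\big(w_j^l+\OO(h^H)\big),\qquad w_j=\OO(1).
\end{equation}
Let $\mathcal G$ be generated by the states at the endpoints of the blocks and by the log-signatures $L_{s_j+h,s_{j+1}}$ of the gaps. Then $Z_1$ is $\mathcal G$-measurable. By (A1), the $u_j$ are conditionally independent given $\mathcal G$, and the conditional law of $u_j$ is its law given $(Z_{s_j},Z_{s_j+h})$.

\emph{Step 3: the phase.} We have $L_{s_j,s_{j+1}}=u_j*A_j$, where $A_j=\bar L_{s_j,s_j+h}*L_{s_j+h,s_{j+1}}$ is $\mathcal G$-measurable. Let $G_0=0$ and $G_j=A_0*\dots*A_{j-1}$. Moving the $u_j$ to the left gives the two identities
\begin{align}
L_{0,1}&=(\Ad_{G_0}u_0)*\dots*(\Ad_{G_{n-1}}u_{n-1})*G_n,\label{prod}\\
G_j&=(-\Ad_{L_{0,s_0}}u_0)*\dots*(-\Ad_{L_{0,s_{j-1}}}u_{j-1})*L_{0,s_j}.\nonumber
\end{align}
The Campbell--Baker--Hausdorff expansion of either product has at most $Cn^K$ terms, with bounded coefficients. Since $n^Kh^H\le h^{H/2}$, the second identity yields
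\begin{equation}\label{close}
\max_{j\le n}|G_j-L_{0,s_j}|=\OO(h^{H/2}).
\end{equation}
Let $\Theta(x)=x/(e^x-1)$. The derivative of $v\mapsto v*G_n$ at $0$ is $\Theta(\operatorname{ad}G_n)$. Define the $\mathcal G$-measurable linear forms
\[
\eta=\xi\circ\Theta(\operatorname{ad}G_n),\qquad\ell_j(w)=\eta(\Ad_{G_j}D_hw)\quad(w\in\fu).
\]
Expanding (\ref{prod}), we can write
\begin{equation}\label{phase}
\xi(L_{0,1})=\xi(G_n)+\sum_j\ell_j(w_j)+R,
\end{equation}
where $R$ is a polynomial of degree at most $K$ in the $u_j$, with $\mathcal G$-measurable coefficients. Each term of $R$ comes either from the remainder in (\ref{uj}) or from a bracket containing at least two of the $u^l_j$. A bracket containing $u_j^l$ lies in $\ii_l$. Each term is therefore $\OO(\lambda_lh^{\kappa_l}h^H)$ for some $l$, and (\ref{scale}) gives
\begin{equation}\label{R}
R=\OO(n^Kh^H)=\OO(h^{H/2}).
\end{equation}

\emph{Step 4: many bridges affect the phase.} By (\ref{scale}) and (\ref{close}), $\max_j|\ell_j|=\OO(h^\epsilon)$. Hence the event $\max_j|\ell_j|\le c_1$ is overwhelming.

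For a lower bound, let $l$ attain the maximum in (\ref{scale}). The map $\Theta(\operatorname{ad}G_n)$ and its inverse are polynomials in $\operatorname{ad}G_n$, and they preserve $\ii_l$. So $\lambda_l$ is at most $\OO(1)$ times the norm of $\eta$ on $\ii_l$. For $w\in\fu_l$ we have
\[
\eta(\Ad_{L_{0,s}}w)=\sum_{I=(i_1,\dots,i_k)}S^I_{0,s}\,\eta\big([e_{i_1},[\dots,[e_{i_k},w]\dots]]\big),
\]
and the brackets on the right span $\ii_l$ as $I$ and $w$ vary. By Lemma \ref{norris}, on an overwhelming event there are $s\in[0,1]$ and a unit $w\in\fu_l$ with $|\eta(\Ad_{L_{0,s}}w)|\ge\lambda_lh^\epsilon$. By (\ref{kolm}) and (\ref{close}), on an overwhelming event we also have, for all $j$,
\[
|\eta(\Ad_{G_j}w-\Ad_{L_{0,s}}w)|\le\lambda_lh^{-\epsilon}\big(|s-s_j|^\gamma+h^{H/2}\big).
\]
It follows that $|\ell_j|\ge h^{2\epsilon}/2$ whenever $|s-s_j|\le h^{3\epsilon/\gamma}=h^{3\beta/10}$. This covers a run of at least $h^{-3\beta/5}$ consecutive blocks.

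Call the $j$th block good if the law of $w_j$ given $(Z_{s_j},Z_{s_j+h})$ satisfies (\ref{good}). By Lemma \ref{nd} and scaling, this has conditional probability at least $c_1$ given $\mathcal F_{s_j}$. By Azuma's inequality and a union bound, on an overwhelming event a proportion at least $c_1/2$ of the blocks is good in every run of at least $h^{-3\beta/5}$ blocks. On the intersection of all these events,
\begin{equation}\label{Sigma}
\Sigma:=\sum_j\Big(1-\big|\E[e^{i\ell_j(w_j)}\,|\,\mathcal G]\big|^2\Big)\ge ch^{4\epsilon-3\beta/5}\ge ch^{-\beta/5}.
\end{equation}

\emph{Step 5: conclusion.} Apply Lemma \ref{hoeffding} to (\ref{phase}), conditionally on $\mathcal G$. By (\ref{R}) and (\ref{Sigma}), for every $k$,
\[
\E\big|\E[e^{i\xi(L_{0,1})}\,|\,\mathcal G]\big|\le2^{kK/2}\,\E e^{-\Sigma/4}+\|R^k\|_{L^2}\le Ch^{kH/2}.
\]
Since $Z_1$ is $\mathcal G$-measurable, this proves (\ref{decay}).
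\end{proof}

\section{Density estimates for the solution}\label{sec:main}

We first turn Theorem \ref{bridge} into an approximate integration by parts formula along hidden brackets. Its error is an arbitrarily high power of the time, while the number of derivatives of the test function stays fixed. No spanning condition is needed at this stage.

\begin{lemma}\label{ibp}
Let $I_1,\dots,I_k$ be hidden words of weight at most $\kappa$, and let $M>0$. There is a constant $C$ with the following property. For every $y_0\in\R^m$ and $\tau\in(0,1]$ there is a function $\mathcal N\ge0$ of $Z_\tau$ with $\E\mathcal N\le C$ such that, almost surely, for all $\varphi\in C_b^\infty(\R^m)$,
\[
\big|\E[(V_{[I_1]}\cdots V_{[I_k]}\varphi)(Y_\tau)\,|\,Z_\tau]\big|\le\mathcal N\big(\tau^{-k\kappa}\|\varphi\|_\infty+\tau^M\|\varphi\|_{C^{k+1}}\big).
\]
\end{lemma}

\begin{proof}
Take $K>N'+M/H+\sum_j|I_j|$. Let $\partial_j$ be the left-invariant vector field on $\fn$ determined by $e_{[I_j]}$, so that $\partial_j\exp L=\exp L\otimes e_{[I_j]}$. Define the polynomial map
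\[
\Psi:\fn\to\R^m,\qquad\Psi(L)=\sum_{|I|\le K}(\exp L)^I\,V_I\mathrm{id}(y_0).
\]
For $P=\{j_1<\dots<j_r\}\subset\{1,\dots,k\}$, possibly empty, put $\partial_P=\partial_{j_1}\cdots\partial_{j_r}$ and $V^P=V_{[I_{j_1}]}\cdots V_{[I_{j_r}]}$. Then
\[
\partial_P\Psi(L)=\sum_{|I|\le K-\sum_{j\in P}|I_j|}(\exp L)^I\,V_I(V^P\mathrm{id})(y_0).
\]
Proposition \ref{det}(b) and (\ref{kolm}) therefore give
\[
\partial_P\Psi(L_{0,\tau})=(V^P\mathrm{id})(Y_\tau)+\OO(\tau^M).
\]
By the chain rule, $\partial_1\cdots\partial_k(\varphi\circ\Psi)$ is the sum of $\nabla^r\varphi(\Psi)[\partial_{P_1}\Psi,\dots,\partial_{P_r}\Psi]$ over the partitions $\{P_1,\dots,P_r\}$ of $\{1,\dots,k\}$. The function $V_{[I_1]}\cdots V_{[I_k]}\varphi$ is given by the same sum with $V^P\mathrm{id}$ in place of $\partial_P\Psi$. Hence
\begin{equation}\label{cmp}
\big|(V_{[I_1]}\cdots V_{[I_k]}\varphi)(Y_\tau)-\partial_1\cdots\partial_k(\varphi\circ\Psi)(L_{0,\tau})\big|\le\mathcal R\,\tau^M\|\varphi\|_{C^{k+1}},
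\end{equation}
where $\mathcal R=\OO(1)$ does not depend on $\varphi$.

Write $L_{0,\tau}=D_\tau\tilde L$, where $\tilde L$ is the log-signature of the rescaled driver on $[0,1]$. The second term on the left of (\ref{cmp}) equals
\[
\tau^{-\sum_j\|I_j\|}\,\partial_1\cdots\partial_k(\varphi\circ\Psi\circ D_\tau)(\tilde L).
\]
Given $Z_\tau$, the variable $\tilde L$ lies in a fixed coset of $\ii$, on which it has a Schwartz density by Theorem \ref{bridge}. Since $\ii$ is an ideal, the $\partial_j$ are tangent to this coset, and their coefficients are polynomials. Integrate by parts $k$ times on the coset. By (\ref{schwartz}), the conditional expectation of the last display has modulus at most $\mathcal N_0\tau^{-k\kappa}\|\varphi\|_\infty$, with $\E\mathcal N_0\le C$. Take $\mathcal N=\mathcal N_0+\E[\mathcal R\,|\,Z_\tau]$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
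Let $\X$ be an admissible driver with parameters $(N,H)$, for instance one of those in Proposition \ref{examples}, and let $Y$ solve (\ref{rde}).
\begin{enumerate}
\item[(i)] Suppose that, for some $\kappa$,
\begin{equation}\label{H}
\operatorname{span}\{V_{[I]}(y_0):I\text{ hidden},\ \|I\|\le\kappa\}=\R^m .
\end{equation}
Then $Y_t$ has a $C^\infty$ density $\rho_t$ for every $t>0$. For every multi-index $\alpha$ and $T>0$ there are $C,c>0$ such that
\[
|\partial^\alpha\rho_t(y)|\le C\,t^{-\kappa(m+|\alpha|)}\exp\left(-c\Big(\frac{|y-y_0|}{t^H}\Big)^{1/(1-H)}\right),\qquad y\in\R^m,\ 0<t\le T .
\]
These constants depend on the driver only through its structural constants.
\item[(ii)] With no assumption at $y_0$, the law of $Y_t$, $t>0$, has a $C^\infty$ density on the open set where the hidden brackets span $\R^m$.
\end{enumerate}
\end{theorem}

\begin{proof}
By scaling, which multiplies the $V_i$ by constants, we may assume that $t\le T=1$.

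(i) Choose brackets $T_1,\dots,T_m$ from (\ref{H}) which form a basis at $y_0$. Let $\chi$ be a smooth cutoff with values in $[0,1]$, equal to $1$ near $y_0$, and with compact support in the set where they remain a basis. Let $\xi\in\R^m$ with $\lambda=|\xi|\ge1$, and let $\tau\in(0,t]$. Put $f=\lambda^{-1}\xi\cdot\Phi_{\tau,t}$, so that $\xi\cdot Y_t=\lambda f(Y_\tau)$. On the support of $\chi$,
\[
\sum_j(T_jf)^2\ge c\,\|\nabla\Phi_{\tau,t}^{-1}\|_\infty^{-2}.
\]
Put $r_j=T_jf/\sum_i(T_if)^2$. For smooth $b$ supported in the support of $\chi$,
\[
i\lambda\,b\,e^{i\lambda f}=\sum_jT_j\big(r_jb\,e^{i\lambda f}\big)-\sum_jT_j(r_jb)\,e^{i\lambda f}.
\]
Applying this identity $k$ times gives
\begin{equation}\label{osc-int}
\chi e^{i\lambda f}=\lambda^{-k}\sum_{n\le k}\ \sum_{j_1,\dots,j_n}T_{j_1}\cdots T_{j_n}\big(b_{j_1\dots j_n}e^{i\lambda f}\big).
\end{equation}
Each function $\varphi=b_{j_1\dots j_n}e^{i\lambda f}$ satisfies $\|\varphi\|_\infty\le\Gamma$ and $\|\varphi\|_{C^{k+1}}\le\Gamma\lambda^{k+1}$. Here $\Gamma$ is a polynomial in finitely many of the norms $\|\nabla^j\Phi_{\tau,t}^{\pm1}\|_\infty$, $j\ge1$. By Lemma \ref{flow}, $\E[\Gamma\,|\,Z_\tau]\le C$.

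By (A1), $\Phi_{\tau,t}$ and $Y_\tau$ are conditionally independent given $Z_\tau$. We may therefore freeze $\Phi_{\tau,t}$ and apply Lemma \ref{ibp} to each term of (\ref{osc-int}). Lemma \ref{flow} also gives $\PP(\chi(Y_\tau)\ne1)\le C\tau^M$. For all $k$ and $M$ we obtain
\begin{equation}\label{two}
|\E e^{i\xi\cdot Y_t}|\le C(\tau^\kappa\lambda)^{-k}+C\tau^M\lambda .
\end{equation}
Suppose that $A=t^\kappa\lambda\ge1$, and choose $\tau=tA^{-1/(2\kappa)}$ and $M=(k+2)\kappa$. Both terms in (\ref{two}) are then at most $CA^{-k/2}$. Thus the characteristic function of $t^{-\kappa}Y_t$ decays faster than every power, uniformly in $t$. Its density has derivatives of all orders, bounded uniformly in $t$. Applying (\ref{interp}) to this density gives
\[
|\partial^\alpha\rho_t(y)|\le C\,t^{-\kappa(m+|\alpha|)}\,\PP(|Y_t-y|\le t^\kappa)^{1/2}.
\]
Since $t^\kappa\le t^H$, the tail bound in Lemma \ref{flow} completes the proof of (i).

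(ii) Let $\chi$ be a cutoff supported where some hidden brackets $T_1,\dots,T_m$, of weight at most $\kappa$, form a basis. Use (\ref{osc-int}) with $f(y)=\lambda^{-1}\xi\cdot y$. Apply Lemma \ref{ibp} on $[t-\tau,t]$, conditionally on $\mathcal F_{t-\tau}$; its constant does not depend on the starting points. This bounds $|\E[\chi(Y_t)e^{i\xi\cdot Y_t}]|$ by the right side of (\ref{two}), and the same choice of $\tau$ gives rapid decay.
\end{proof}

\section{Necessity of the bracket condition}\label{sec:converse}

In this section $H=1/2$, and the drivers are those of Proposition \ref{examples}(a), started at $0$. When (\ref{H}) fails, one coordinate of the solution is, to infinite order, a function of the state of the driver. The next lemma constructs that coordinate. Let $\mathcal J$ be the two-sided ideal of the tensor algebra generated by the hidden brackets. It is homogeneous for both length and weight, and
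\begin{equation}\label{modJ}
\text{every homogeneous component of }S_{0,t}-\exp\bar L_{0,t}\text{ lies in }\mathcal J .
\end{equation}

\begin{lemma}\label{pbw}
Suppose that the hidden brackets do not span $\R^m$ at $y_0$. Then there is a chart at $y_0$ with a coordinate $f$ such that $V_xf(y_0)=0$ for all $x\in\mathcal J$. If the $V_i$ are analytic near $y_0$, so is $f$.
\end{lemma}

\begin{proof}
Let $\mathfrak l$ be the free Lie algebra on $e_0,\dots,e_d$; its enveloping algebra $\mathcal U$ is the tensor algebra. Let $\mathfrak h=\{u\in\mathfrak l:V_u(y_0)=0\}$, and let $\mathfrak k$ be the sum of $\mathfrak h$ and the Lie ideal spanned by the hidden brackets. Both are subalgebras, and $\mathcal J\subset\mathfrak k\,\mathcal U$. Choose a basis $u_1,\dots,u_n$ of $\mathfrak l$ modulo $\mathfrak h$ whose first $r$ elements are a basis of $\mathfrak k$ modulo $\mathfrak h$. By assumption $r<m$. Complete the fields $T_j=V_{u_j}$ to a basis $T_1,\dots,T_m$ at $y_0$ by adding constant fields. Let $f$ be the coordinate $s_m$ in the chart
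\[
(s_1,\dots,s_m)\mapsto\exp(s_mT_m)\circ\dots\circ\exp(s_1T_1)(y_0).
\]
Then $T_1^{\alpha_1}\cdots T_m^{\alpha_m}f(y_0)=\partial^\alpha s_m|_{s=0}$, which vanishes if $\alpha_j>0$ for some $j\le r$. By the Poincar\'e--Birkhoff--Witt theorem, $\mathfrak k\,\mathcal U$ is spanned by $\mathfrak h\,\mathcal U$ and the monomials $u_1^{\alpha_1}\cdots u_n^{\alpha_n}$ with $\alpha_j>0$ for some $j\le r$. The form $x\mapsto V_xf(y_0)$ vanishes on all of these.
\end{proof}

\begin{theorem}\label{converse}
Suppose that the hidden brackets do not span $\R^m$ at $y_0$, and let $\Lambda>1$.
\begin{enumerate}
\item[(i)] Let $\mu=1$. For every $\nu>0$ and all sufficiently small $t$, there is a smooth $a\in\Xi(\Lambda)$ for which $Y_t$ has no density with $\|\rho_t\|_{C^5}\le t^{-\nu}$.
\item[(ii)] Let $a=\mathrm{Id}$, and suppose that the $V_i$ are analytic near $y_0$. For all sufficiently small $t$, there is a weight $\mu$ with values in $\{1,\Lambda\}$ for which $Y_t$ has no continuous density.
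\end{enumerate}
\end{theorem}

\begin{proof}
Take $f$ from Lemma \ref{pbw}. After shrinking the chart, extend $f$ to an element of $C_c^\infty(\R^m)$. Let $\psi$ be a cutoff with values in $[0,1]$, supported in the chart and equal to $1$ near $y_0$.

(i) We first show that a polynomial in the state cannot be uniformly smooth. Let $q$ be a non-constant polynomial on $\fg^N$. We claim that there is $c>0$ such that, for all $Q$ near $q$ in $C^\infty_{\mathrm{loc}}$ and all large $\lambda$, uniformly in $Q$,
\begin{equation}\label{lower}
|\E e^{i\lambda Q(Z_1)}|\ge c\lambda^{-4}\quad\text{for some smooth }a\in\Xi(\Lambda).
\end{equation}
Write $\mathcal L^b=\sum B_i(b^{ij}B_j\,\cdot)$ for any matrix function $b$, and $\mathcal L=\mathcal L^{\mathrm{Id}}$. Let $k_s$ be the density of $Z_s$ when $a=\mathrm{Id}$. It is Schwartz for $s>0$, and away from the origin it vanishes to infinite order at $s=0$ \cite{FS}. The set $\{Bq\ne0\}$ is open and dense. Hence there are a point $z_*\ne0$ and a symmetric matrix $A$ with $Bq\cdot ABk_1\ne0$ at $z_*$. Let $\chi\ge0$ be a bump function with small support around $z_*$, and put
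\[
b=\chi e^{-i\lambda Q}A,\qquad a=\mathrm{Id}+\lambda^{-3}\operatorname{Re}b .
\]
For large $\lambda$ we have $a\in\Xi(\Lambda)$. There are differential operators $P_0,P_1$ independent of $\lambda$ such that
\begin{align*}
e^{i\lambda Q}(\partial_s-\mathcal L)e^{-i\lambda Q}&=\lambda^2|BQ|^2+\lambda P_1+P_0,\\
e^{i\lambda Q}\mathcal L^bk&=-i\lambda\chi\,BQ\cdot ABk+\mathcal L^{\chi A}k .
\end{align*}
Matching powers of $\lambda$ determines $\phi_1=-i\chi\,BQ\cdot ABk/|BQ|^2$ and then $\phi_2$ and $\phi_3$, such that
\[
\phi=e^{-i\lambda Q}\sum_{j=1}^3\lambda^{-j}\phi_j\quad\text{satisfies}\quad(\partial_s-\mathcal L)\phi=\mathcal L^bk+O(\lambda^{-2})\quad\text{for }0\le s\le1.
\]
The $\phi_j$ vanish at $s=0$ and outside the support of $\chi$. Since $\mathcal L^{\operatorname{Re}b}\phi=O(\lambda)$, the function $\tilde k=k+\lambda^{-3}\operatorname{Re}\phi$ satisfies $(\partial_s-\mathcal L^a)\tilde k=O(\lambda^{-5})$, with an error supported in the support of $\chi$. By Duhamel's formula and $L^1$-contractivity, $\tilde k_1$ is within $O(\lambda^{-5})$ in $L^1$ of the density of $Z_1$ for the coefficient $a$. One integration by parts gives $\int e^{2i\lambda Q}\bar\phi_1(1,z)\,dz=O(\lambda^{-1})$. The values of $\E e^{i\lambda Q(Z_1)}$ for $a$ and for $\mathrm{Id}$ therefore differ by
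\[
\tfrac12\lambda^{-4}\int\phi_1(1,z)\,dz+O(\lambda^{-5}).
\]
The integral is bounded away from zero, so one of the two coefficients satisfies (\ref{lower}).

Now let $\tilde Z=\delta_{t^{-1/2}}Z_t$. By Proposition \ref{det}(b), (\ref{modJ}) and Lemma \ref{pbw}, for every large $K$ and uniformly in $a\in\Xi(\Lambda)$,
\[
f(Y_t)=\sum_{j<K}t^{j/2}q_j(\tilde Z)+\OO(t^{K/2}),\qquad q_j(z)=\sum_{\|I\|=j/2}(\exp(e_0+z))^I\,V_If(y_0).
\]
Let $q_n$ be the first non-constant polynomial among the $q_j$, and put $Q=\sum_{n\le j<K}t^{(j-n)/2}q_j$. Then $Q\to q_n$ as $t\to0$. If all the $q_j$ are constant, take $n=0$ and $Q=0$, for which (\ref{lower}) is trivial. Let $\lambda=t^{-\nu-1}$ and $K>n+10(\nu+1)$. The class $\Xi(\Lambda)$ is invariant under scaling, so for small $t$ the claim provides a smooth $a$ with
\[
\big|\E\big[\psi(Y_t)\exp(i\lambda t^{-n/2}f(Y_t))\big]\big|\ge c\lambda^{-4}-C\lambda t^{(K-n)/2}\ge\tfrac c2\lambda^{-4}.
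\]
If $\|\rho_t\|_{C^5}\le t^{-\nu}$, five integrations by parts in the coordinate $f$ bound the left side by $Ct^{-\nu}\lambda^{-5}=Ct\lambda^{-4}$. For small $t$ this is a contradiction.

(ii) We first show that there is $r_0>0$ such that
\begin{equation}\label{exact}
\psi(Y_t)=1\quad\text{and}\quad f(Y_t)=f\big(\exp(V_{\bar L_{0,t}})(y_0)\big)\qquad\text{if }\|\hat\X\|_{\pv;[0,t]}\le r_0 .
\end{equation}
Replace $\hat\X$ by the lift of a Lipschitz path in $\R^{1+d}$ whose lift has small $p$-variation, and multiply that path by $\epsilon\in[-1,1]$. By Proposition \ref{det}(c) the solutions stay near $y_0$, so both sides of the identity are analytic in $\epsilon$. Their Taylor series at $\epsilon=0$ agree, by (\ref{modJ}) and Lemma \ref{pbw}. The identity therefore holds for these paths, and it passes to rough paths by geodesic approximation.

Fix a small open ball $O$ around $0$ in $\fg^{N'}$. For small $t$ the function $Q(x)=f(\exp(V_{te_0+\pi_Nx})(y_0))$ is analytic on $O$. If it is constant, then $Y_t$ charges a hypersurface by (\ref{exact}), and we are done. Otherwise $\nabla Q\ne0$ almost everywhere on $O$. Let $A\subset\R$ be open and dense. Put $\mu=\Lambda$ on $\pi_N(O\cap Q^{-1}A)$ and $\mu=1$ elsewhere. From now on $k_t(x,y)$ denotes the transition density with respect to $\mu(y)\,dy$.

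Let $F$ be the event that the hypothesis of (\ref{exact}) fails. For small $t$, it implies that $\X$ has $p$-variation at least some fixed $r_1>0$ on one of the two halves of $[0,t]$. Use the Markov property at time $t/2$, together with reversibility for the second half. We get $\PP(F,\ \X_{0,t}\in dx)\le\epsilon_t\,\mu(x)\,dx$, where
\[
\epsilon_t=2\|k_{t/2}\|_\infty\sup_z\PP^{0,z}\big(\|\X\|_{\pv;[0,t/2]}\ge r_1\big).
\]
By (\ref{kolm}) and the heat kernel bound, $\epsilon_t\to0$ as $t\to0$, uniformly in $A$.

Suppose that $Y_t$ has a continuous density. Then the measure $\E[\psi(Y_t);f(Y_t)\in\cdot\,]$ has a continuous density $G$, of integral at most $1$. Let $\chi\in C_c(O\cap\{\nabla Q\ne0\})$ with $0\le\chi\le1$. The image of $\chi(x)(k_t(0,x)-\epsilon_t)\,dx$ under $Q$ has a continuous density $g$. By (\ref{exact}) and the choice of $\mu$, we have $G\ge\Lambda g$ on $A$. Since $A$ is dense, this holds everywhere. Integrating, and letting $\chi$ increase to $1$ almost everywhere on $O$, we obtain
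\begin{align*}
\Lambda^{-1}&\ge\int_O(k_t(0,x)-\epsilon_t)\,dx\\
&\ge\PP(\X_{0,t}\in O)-\epsilon_t|O|-\Lambda\|k_t\|_\infty\,|O\cap Q^{-1}A| .
\end{align*}
As $t\to0$, the difference of the first two terms tends to $1$, uniformly in $A$. For fixed $t$, the last term is as small as we please when $A$ has small enough Lebesgue measure. Since $\Lambda>1$, this is a contradiction.
\end{proof}

\end{document}
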